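# Gumbel fluctuations and exact scaling functions in the synchronization dynamics of limit-cycle oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that rings of self-sustained oscillators with random frequencies synchronize according to the Kardar-Parisi-Zhang (KPZ) equation with columnar noise, with Tracy-Widom phase fluctuations. For weak disorder, we prove the first statement and show that the second fails asymptotically. We derive the columnar KPZ equation from the full oscillator dynamics, with an error bound valid at all times, for rings as large as a stretched exponential of the inverse disorder. We then obtain the joint space-time law of the phases, which is that of an envelope of cones placed at Poisson points. The fluctuations are Gumbel distributed, the roughness grows as $t/(\ln t)^{1/3}$ with an explicit amplitude, and the covariance is an elementary function. Neither weak coupling nor proximity to a bifurcation is assumed. The results cover Stuart-Landau rings, weakly nonlinear van der Pol rings, and any diffusively coupled limit cycle that meets a stability and a nondegeneracy condition.

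## I. Introduction

When coupled oscillators with different natural frequencies start in phase, their phases spread before a common rhythm is established [1]. Along a chain, the phase profile then resembles a growing interface. Since each oscillator keeps its own frequency, the natural continuum model is the KPZ equation with time-independent, or columnar, noise [2].

Gutiérrez and Cuerno tested this picture numerically for phase oscillators [3] and for Stuart-Landau (SL) and van der Pol (vdP) rings [4]. For the latter two they reported the exponents $\alpha=1.07$, $z=1.37$ and $\alpha_s=1.40$, the covariance of the linear Larkin model, and fluctuations with the Tracy-Widom (TW) law of the Gaussian orthogonal ensemble. Their recent survey of parameter space keeps such exponents and the TW law as reference values [5].

Analytical work has concerned reduced models. The Cole-Hopf transformation relates the columnar KPZ equation to Anderson localization. This explains its facets [2], suggests logarithmic corrections to ballistic scaling [6,7], and has been applied to oscillators [8,9]. Most recently, Bernard et al. [10] derived the stationary exponents $\alpha=1$ and $\alpha_s=3/2$ for that equation, and estimated the facet size as $t/(\ln t)^{2/3}$. Rigorous results are available for the spectral edge [11,12] and for the leading growth rate [13]. Poisson variational formulas and Gumbel laws are familiar from lattice parabolic Anderson models [14,15].

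Here we obtain the scaling limit of the oscillators themselves. The exponents agree with Ref. [10]. What we add is a proof starting from the full dynamics, the amplitudes, the joint distribution of the phases, and their correlation function. The main obstacle is that the scaling regime lies far beyond the bounded interval of slow time covered by the usual justifications of phase equations [16]. We overcome it with a slope estimate that does not deteriorate in time.

Section II presents the results for SL rings, and Sec. III extends them to vdP and general oscillators. Section IV contains our conclusions. The proofs occupy Appendices A to D.

## II. Stuart-Landau oscillators

We start with the ring of Ref. [4],

$$\dot z_j=(\mu+i\omega_j)z_j-|z_j|^2z_j+K(1+i)\Delta z_j,\qquad z_j(0)=\sqrt\mu,\tag{1}$$

where $j\in\mathbb Z/L\mathbb Z$, $\Delta z_j=z_{j+1}+z_{j-1}-2z_j$, and $\mu,K>0$ are arbitrary. The frequencies are $\omega_j=1+\epsilon\zeta_j$. The $\zeta_j$ are independent, identically distributed and bounded, with zero mean and unit variance. The phase $\phi_j=\arg z_j$ is followed continuously in time.

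Four constants characterize the model: the frequency $\Omega$, the phase diffusivity $\nu$, the nonlinearity $\lambda$, and the sensitivity to disorder $\sigma$. For Eq. (1) they are $\Omega=\sigma=1$, $\nu=K$ and $\lambda=-2K$. Define

$$\gamma=\frac{\lambda}{2\nu},\quad \delta=\Big|\frac{\gamma\sigma\epsilon}{\nu}\Big|^{2/3},\quad T=\nu\delta^2t,\quad \mathcal L=\delta L,\quad H_j(t)=\gamma[\phi_j(t)-\Omega t].\tag{2}$$

Let $\eta=B'$ be spatial white noise on the circle of length $\mathcal L$. The columnar KPZ equation is

$$h_T=h_{xx}+h_x^2+\eta(x),\qquad h(0,x)=0,\tag{3}$$

meaning that $u=e^h$ solves $u_T=u_{xx}+\eta u$. Throughout, $c=1/400$, a value we have not optimized.

**Theorem 1.** *Let $\epsilon$ be sufficiently small and $1\le\mathcal L\le\exp(\delta^{-c})$. The disorder can be coupled to $\eta$ so that, outside an event of probability at most $\exp(-\delta^{-c})$, the phases are defined at all times and*

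$$|H_j(t)-h(T,\delta j)|\le\delta^c(1+T)\qquad\text{for all }j\text{ and all }t\ge0.\tag{4}$$

On the exceptional event, any convention for the phases with $|\phi_j(t)|\le C(1+t)$ may be used.

To describe long times, define $a=a(T)$, a correlation length $\xi$ and a height scale $w$ by

$$T=4\pi\sqrt a\,e^{8a^{3/2}/3},\qquad \xi=\frac{T}{4a}\sim\frac{T}{(3\ln T)^{2/3}},\qquad w=\frac{T}{4\sqrt a}\sim\frac{T}{2(3\ln T)^{1/3}}.\tag{5}$$

Consider the circle of length $\ell$, or the line if $\ell=\infty$, with distance $d$. Let $(x_i,y_i)$ be a Poisson process of positions and real marks with intensity $e^{-y}\,dx\,dy$, and set

$$\mathcal M(s,x)=\max_i\,[\,s\,y_i-d(x,x_i)\,].\tag{6}$$

Each point is a pacemaker region, with rescaled excess frequency $y_i$, that emits waves in both directions.

**Theorem 2.** *Let $\epsilon\to0$ and $T\to\infty$ in any way such that $\mathcal L/\xi\to\ell\in(0,\infty]$ and $\ln\mathcal L\le\min(\delta^{-c},\sqrt T)$. Then*

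$$\frac{H_{\lfloor\xi x/\delta\rfloor}(st)-asT}{w}\longrightarrow\mathcal M(s,x),\tag{7}$$

*jointly at finitely many points $(s,x)$ with $0<s\le1$, in distribution and with all moments. Sites whose separation is much larger than $\xi/\delta$ are asymptotically independent.*

For a given ring, the theorem spans the late growth regime ($\ell=\infty$) and the crossover to saturation ($\ell<\infty$). Its consequences for the observables of Ref. [4] are derived in Appendix C.

*Phase fluctuations.* The one-point law is Gumbel:

$$\mathbb P[\mathcal M(1,x)\le y]=\exp[-2(1-e^{-\ell/2})e^{-y}].\tag{8}$$

The skewness of $\phi_j$ therefore tends to $1.1395\ldots$ times the sign of $\lambda$, whereas the TW value is $0.2935\ldots$. For $\ell=\infty$, the standardized law is unchanged if one subtracts, as in Ref. [4], the spatial mean and the profile at a reference time with bounded $T$.

*Correlations.* The function $G(n,t)=\langle(\phi_{j+n}-\phi_j)^2\rangle$ satisfies $\gamma^2G/w^2\to\mathcal G_\ell(r)$ when $\delta n/\xi\to r\le\ell/2$, where

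$$\mathcal G_\ell(r)=4\int_0^r\ln\frac{2\cosh(v/2)-e^{-r/2}-e^{(r-\ell)/2}}{(1-e^{-\ell/2})\,e^{v/2}}\,dv.\tag{9}$$

In the growth regime the integral is elementary. The phase covariance, in units of $w^2/\gamma^2$, tends to

$$\mathcal C(r)=2\pi\vartheta-6\vartheta^2,\qquad \vartheta=\arcsin\big(\tfrac12e^{-|r|/2}\big).\tag{10}$$

It decays as $\pi e^{-|r|/2}$, unlike the Larkin covariance, which has a Gaussian tail. Near the origin, $\mathcal C=\pi^2/6-r^2/2+|r|^3/3+O(r^4)$. Hence $\alpha_{\rm loc}=1$. The structure factor of the limit process decays as $4/q^4$, which gives $\alpha_s=3/2$.

*Roughness.* Let $W^2=\langle\overline{(\phi_j-\bar\phi)^2}\rangle$, with the bar denoting a spatial average. Then

$$\frac{\gamma^2W^2}{w^2}\to\mathcal W^2(\ell)=\frac1\ell\int_0^{\ell/2}\mathcal G_\ell(r)\,dr,\qquad \mathcal W(\infty)=\frac{\pi}{\sqrt6},\qquad \mathcal W(\ell)\underset{\ell\to0}{\sim}\frac{\ell}{\sqrt{48}}.\tag{11}$$

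Thus $\alpha=\beta=z=1$, with the logarithmic factors of Eq. (5).

## III. van der Pol and general oscillators

Consider now

$$\dot X_j=F(X_j,\omega_j)+D\,\Delta X_j,\qquad X_j(0)=U(0),\tag{12}$$

with $F$ a smooth vector field and $D$ a constant matrix. Here $U(\Omega t)$ is a limit cycle of $F_0=F(\cdot,1)$, with $U$ of period $2\pi$ and $\Omega>0$. We make two assumptions.

**(H1)** For $0<\kappa\le4$, all Floquet multipliers of $\dot v=[F_0'(U(\Omega t))-\kappa D]v$ lie in the open unit disk. For $\kappa=0$ the same holds, except for a simple multiplier $1$.

Near the cycle there is then a smooth asymptotic phase $\Theta$, with $\nabla\Theta\cdot F_0=\Omega$ and $\Theta(U(\phi))=\phi$. Put $\phi_j=\Theta(X_j)$ and $Z=\nabla\Theta(U)$. Define the periodic functions

$$f_1=Z\cdot\partial_\omega F(U,1),\qquad f_2=Z\cdot DU',\qquad f_3=Z\cdot DU'',\tag{13}$$

and call their means $\sigma$, $\nu$ and $\lambda/2$. These are the usual coefficients of phase reduction [1].

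**(H2)** $\nu>0$, $\lambda\ne0$ and $\sigma\ne0$.

**Theorem 3.** *Theorems 1 and 2 hold for every ring (12) satisfying (H1) and (H2). These conditions are met by Eq. (1) for all $\mu,K>0$. They are also met, for all sufficiently small $\mu>0$, by the vdP ring of Ref. [4],*

$$\ddot x_j=(\mu-x_j^2)\dot x_j-\omega_j^2x_j+\mu\,\Delta(x_j+\dot x_j).\tag{14}$$

For Eq. (14), $\nu=\mu/2+O(\mu^2)$, $\lambda=\mu+O(\mu^2)$ and $\sigma=1+O(\mu)$. At larger $\mu$, the hypotheses reduce to a Floquet problem for a single oscillator, which we have not solved.

Outside the exceptional event, a phase defined by a Poincaré section differs from $\phi_j$ by a bounded amount. Theorem 2 therefore applies to it as well.

## IV. Conclusions

For weakly disordered limit-cycle oscillators, synchronization has a universal scaling limit. The oscillator model and the frequency distribution enter only through the scales in Eq. (2). The limit belongs to extreme-value statistics, and the TW law is not its one-point distribution.

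This does not contradict the data of Ref. [4]. The SL histograms there use $\epsilon=0.1/\sqrt{12}$, $0.5\le K\le2$ and $300\le t\le2000$. By Eqs. (2) and (5), this means $2\lesssim T\lesssim22$ and $a<1/2$, far from the regime $a\gg1$. At small $T$, Eq. (3) reduces to the Gaussian Larkin model, with $\beta=3/4$. It is natural to read the reported $\beta\approx0.78$, Larkin covariance and skewness near $0.29$ as a crossover, although we have not proved this interpretation.

Our theorems require small $\epsilon$ and restrict the ring size. They make no claim about $L,t\to\infty$ at fixed disorder. Some restriction is to be expected: the rescaled lattice potential is bounded by $\delta^{-1/2}\max|\zeta_j|$, and $a$ exceeds this bound once $\ln T$ is of order $\epsilon^{-1/2}$. Beyond that point, the edge of the frequency distribution should matter.

## Appendix A: Phase reduction at all times

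We prove Theorem 1 under (H1) and (H2). Constants depend only on $F$, $D$ and the law of $\zeta_j$. Let $\partial_\pm$ be the forward and backward lattice differences, and set

$$M_0=\delta^{-c},\qquad M=\delta^{-4c},\qquad k=\delta M,\qquad \rho=\delta^{1/8}.$$

Note that $\epsilon\le Ck^{3/2}$ and $M^3\rho^{1/3}\le\delta^{2c}$. Let $t_*$ be the first time at which $\max_j|\partial_+X_j|=k$. We work on $[0,t_*]$ and show in step 5 that $t_*=\infty$.

### 1. The disorder

Let $S(\delta j)=\operatorname{sgn}(\lambda\sigma)\,\delta^{1/2}\sum_{i=1}^j\zeta_i$, interpolated linearly. By the Komlós-Major-Tusnády theorem [17], the unscaled sums can be coupled to Brownian motion so that their maximal distance over $L$ steps exceeds $C\ln L+y$ with probability at most $Ce^{-y/C}$. Also, the $1/3$-Hölder seminorm of Brownian motion on a unit interval has a Gaussian tail.

Extend $S$ and $B$ to $\mathbb R$ with periodic increments. A union bound shows that, outside an event of probability $\exp(-\delta^{-c})$,

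$$|B(x)-B(x')|\le M_0|x-x'|^{1/3},\qquad |(S-B)(x)-(S-B)(x')|\le\delta^{1/4}\tag{A1}$$

for $|x-x'|\le1$. The rest of this appendix is deterministic.

For continuous $f$ with periodic increments, let $Y[f]=\frac12e^{-|\cdot|}*f'$. This is the periodic solution of $Y-Y''=f'$. Moving the derivatives onto the kernel gives

$$\|Y[f]\|_\infty+\|Y[f]'\|_\infty\le C\sup_{|x-x'|\le1}|f(x)-f(x')|.\tag{A2}$$

With $Y=Y[B]$, the solution of Eq. (3) is $h=Y+V$, where $V$ is the classical solution of

$$V_T=V_{xx}+(V_x+Y')^2+Y,\qquad V(0)=-Y.\tag{A3}$$

This change of variables is in the spirit of Ref. [18].

### 2. Fast variables

Write $X_j=U(\phi_j)+X_j^\perp$. The cycle is exponentially attracting. A solution of $\dot X=F_0(X)+f(t)$ that starts on it, with $f$ small, therefore satisfies $|X^\perp|\le C\sup|f|$. In our case $f=D\Delta X_j+O(\epsilon)=O(k)$. Thus $X^\perp$, $\dot\phi-\Omega$ and $\partial_+\phi$ are all $O(k)$. We now improve this to

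$$|\Delta X|+|X^\perp|+|\Delta\phi|+|\dot\phi-\Omega|\le Ck^{5/4}.\tag{A4}$$

Let $\Gamma_n(t,t')$ be the kernel of the lattice equation on $\mathbb Z$ linearized about a uniform oscillation. Its Fourier transform $\hat\Gamma(q)$ is the propagator in (H1) with $\kappa=2-2\cos q$. First-order perturbation theory gives the critical Floquet exponent $-\nu\kappa+O(\kappa^2)$.

Put $b=(1+t-t')^{1/2}$. By (H1) and compactness, $|\hat\Gamma|\le Ce^{-q^2b^2/C}$ for $|q|\le\pi$. Differentiating in $q$ with Duhamel's formula gives $|\partial_q^m\hat\Gamma|\le Cb^me^{-q^2b^2/C}$ for $m\le2$. Parseval's identity then bounds the $\ell^2$ norm of $n^m\partial_-\Gamma_n$ by $Cb^{m-3/2}$. The Cauchy-Schwarz inequality with weight $1+n^2/b^2$ yields

$$\sum_n|\partial_-\Gamma_n|\le C/b,\qquad \sum_n|n|\,|\partial_-\Gamma_n|\le C.\tag{A5}$$

Fix a site $j_0$ and a time $t$, and put $\tau=k^{-1/2}$. Let $\bar U(t')=U(\phi_{j_0}(t)+\Omega(t'-t))$. For $t-\tau\le t'\le t$ we have $|X_j-\bar U|\le Ck(\tau+|j-j_0|)$. Hence $v=\partial_+X$ obeys

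$$\dot v_j=F_0'(\bar U)v_j+D\Delta v_j+O\big(k^2(\tau+|j-j_0|)+\epsilon\big).$$

Apply Duhamel's formula from time $t-\tau$. If $t<\tau$, start instead at time $0$, where $v=0$. By Eq. (A5),

$$|\Delta X_{j_0}(t)|=|\partial_-v_{j_0}(t)|\le C\big[k\tau^{-1/2}+(k^2\tau+\epsilon)\tau^{1/2}+k^2\tau\big]\le Ck^{5/4}.$$

The forcing on each oscillator is therefore $O(k^{5/4})$, which bounds $X^\perp$ and $\dot\phi-\Omega$. Finally, $\Delta\phi=\nabla\Theta\cdot\Delta X+O(k^2)$. This proves Eq. (A4).

### 3. Averaging

Expand $\dot\phi_j=\nabla\Theta(X_j)\cdot\dot X_j$ using Eq. (A4):

$$\dot\phi=\Omega+f_1\epsilon\zeta+f_2\Delta\phi+f_3(\partial_+\phi)^2+Z\cdot D\Delta X^\perp+O(k^{9/4}).$$

The coefficients are evaluated at $\phi_j$. Choose periodic $\tilde f_m$ such that $\Omega\tilde f_m'$ equals $f_m$ minus its mean. Define

$$\psi=\phi-\Omega t-\tilde f_1\epsilon\zeta-\tilde f_2\Delta\phi-\tilde f_3(\partial_+\phi)^2=\phi-\Omega t+O(k^{5/4}).$$

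Differentiation gives

$$\dot\psi=\sigma\epsilon\zeta+\nu\Delta\phi+\tfrac\lambda2(\partial_+\phi)^2+Z\cdot D\Delta X^\perp-\tilde f_2\Delta(\dot\phi-\Omega)+O(k^{9/4}).$$

If $f$ is smooth and periodic and $v=O(k^{5/4})$, then $f(\phi)\Delta v=\partial_-[f(\phi)\partial_+v]+O(k^{9/4})$. The fourth and fifth terms are thus of the form $\partial_-O(k^{5/4})+O(k^{9/4})$. So is the error made by replacing $\phi$ with $\psi$ in the second and third terms.

Now use the variables $x=\delta j$ and $T$. Put $\nabla_\pm=\partial_\pm/\delta$, $g=\gamma\psi$ and $p=\nabla_+g$. Then

$$g_T=\nabla_-(p+S+A)+p^2+\mathcal R,\tag{A6}$$

with

$$|p|\le CM,\qquad |A|+|\mathcal R|\le C\delta^{1/4}M^{9/4}.$$

The initial values of $g$ and $p$ obey the same bound as $A$.

### 4. Passage to the continuum

Let $P_s=\exp(s\nabla_+\nabla_-)$. On bounded functions, $m$ differences of $P_s$ have norm at most $C(s+\delta^2)^{-m/2}$. With $\tau=\min(T,1)$, Eq. (A6) gives

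$$p(T)=P_\tau p(T-\tau)+(P_\tau-1)S+\int_0^\tau\big[\nabla_+\nabla_-P_sA+\nabla_+P_s(p^2+\mathcal R)\big](T-s)\,ds.$$

We bound the variation of each term over distances at most $3\rho$.

- The first varies by $O(M\rho)$ if $T\ge1$, and by at most $2\|p(0)\|_\infty$ otherwise.
- The second varies by $O(M_0\rho^{1/3})$, by Eq. (A1).
- The term with $A$ is $O(\|A\|_\infty\ln\delta^{-1})$.
- The last varies by at most $CM^2\int_0^1\min(s^{-1/2},\rho/s)\,ds\le CM^2\rho^{1/2}$.

Consequently,

$$|p(T,x)-p(T,x')|\le CM^2\rho^{1/3}\qquad\text{for }|x-x'|\le3\rho.\tag{A7}$$

Interpolate all lattice functions linearly, and let a bar denote convolution with a smooth probability density on $[-\rho,\rho]$. By Eq. (A7), $\overline{p^2}=\bar g_x^2+O(M^3\rho^{1/3})$. Replacing differences of $\bar g$ and $\bar S$ by derivatives costs $O(\delta M/\rho^2)$. Moreover, $|\nabla_-\bar A|\le C\|A\|_\infty/\rho$. All these errors are $O(\delta^{2c})$, so

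$$\bar g_T=\bar g_{xx}+\bar g_x^2+\bar S'+O(\delta^{2c}).$$

Let $Y_*=Y[\bar S]$ and $v=\bar g-Y_*$. Then

$$v_T=v_{xx}+(v_x+Y_*')^2+Y_*+O(\delta^{2c}),\tag{A8}$$

where $|Y_*|+|Y_*'|\le CM_0$ and $|v_x|\le CM$.

### 5. A slope bound uniform in time

A related logarithmic estimate for inviscid minimizers was obtained in Ref. [19].

**Lemma.** *Let $v$ be an $\mathcal L$-periodic solution of $v_T=v_{xx}+v_x^2+f(T,x)$. Suppose that $|f|\le N^2$ and $|v_x(0,\cdot)|\le N$. For $r=2^{-n}\mathcal L$ and every $T$,*

$$|v(T,x+r)-v(T,x)|\le3Nnr.$$

*Proof.* By the comparison principle, $v(T)$ lies within $N^2s$ of $v^0=\ln(e^{s\partial_x^2}e^{v(T-s)})$. The function $v^0+x^2/(4s)$ is convex, being the logarithm of a Laplace transform. Thus, for any $r>0$,

$$v(x+r)+v(x-r)-2v(x)\ge-\frac{r^2}{2s}-4N^2s.$$

If $T\ge r/N$, choose $s=r/N$. Otherwise choose $s=T$ and use that $v^0$ is then $N$-Lipschitz. In both cases the second difference is at least $-6Nr$.

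Let $J(r)=\sup_x|v(x+r)-v(x)|/r$. Rearranging the last bound gives

$$v(x)-v(x\mp r)\le\tfrac12[v(x\pm r)-v(x\mp r)]+3Nr.$$

Therefore $J(r)\le J(2r)+3N$. Periodicity gives $J(\mathcal L)=0$, and iteration proves the claim. ∎

Equation (A8) has this form with $N=C(MM_0)^{1/2}=C\delta^{-5c/2}$. Choose $n$ so that $r\in(\rho/2,\rho]$. Then $n\le C\delta^{-c}$. The lemma bounds the mean of $\bar g_x$ on every interval of length $r$ by $C\delta^{-7c/2}$. By Eq. (A7), the same bound holds for $|p|$. Hence

$$|\partial_+X|\le C\delta|p|+Ck^{5/4}\le C\big(\delta^{c/2}+k^{1/4}\big)k<k/2.$$

This is incompatible with a finite $t_*$.

### 6. Comparison with white noise

Equations (A1) and (A2) give $|Y_*-Y|+|Y_*'-Y'|\le CM_0\rho^{1/3}$. Thus $v$ satisfies Eq. (A3), including its initial condition, up to errors $O(\delta^{2c})$. The comparison principle yields $|v-V|\le C\delta^{2c}(1+T)$. Since $H-\bar g=O(k^{5/4}+M\rho)$, Eq. (4) follows. ∎

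## Appendix B: Long-time limit of the phase profile

We first prove Eq. (7) for $h$. An event is called *negligible* if its probability is $O(T^{-n})$ for every $n$.

### 1. Spectral input and a rough bound

Let $E(J)$ be the largest Dirichlet eigenvalue of $\partial_x^2+\eta$ on an interval $J$. We use two known facts [11,12,20]; see also Sec. 2.1 of Ref. [21].

**(i)** The limiting number of eigenvalues above $E$ per unit length is $1/m(E)$, where $m(E)\sim\pi E^{-1/2}e^{8E^{3/2}/3}$ as $E\to\infty$.

**(ii)** If $E\to\infty$ and $|J|/m(E)\to l\in(0,\infty)$, then $\mathbb P[E(J)\le E]\to e^{-l}$.

Dirichlet counting functions are superadditive, so (i) implies

$$\mathbb P[E(J)>E]\le|J|/m(E).\tag{B1}$$

The definition (5) ensures that $m(a+y/(4\sqrt a))\sim\xi e^y$ for fixed $y$.

Put $Q=1+\|Y\|_\infty+\|Y'\|_\infty$. By Eq. (A2), $\mathbb P(Q>r)\le C\mathcal Le^{-r^2/C}$. Since $\ln\mathcal L\le\sqrt T$, the event $Q>T^{1/3}$ is negligible and $\langle Q^{2n}\rangle\le C_nT^{n/2}$.

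Let $\tilde V$ solve Eq. (A3) with zero initial data. Comparison gives $|\tilde V-V|\le Q$ and $|\tilde V(\tau)|\le Q^2\tau$. Comparing $\tilde V$ with its time translates then gives $|\tilde V_T|\le Q^2$. At a spatial extremum of $\tilde V_x$ we have $\tilde V_{xx}=0$, so $(\tilde V_x+Y')^2\le2Q^2$ there. It follows that, at every time $T'$,

$$|h|\le Q^2T'+2Q,\qquad |h(T',x)-h(T',x')|\le Q[2+4d(x,x')].\tag{B2}$$

### 2. Pacemakers

Cover the circle by an even number of boxes $I_i=(x_i-b,x_i+b)$, with $x_i=ib$ and $a\le b\le2a$. Write

$$E_i=E(I_i),\qquad y_i=4\sqrt a\,(E_i-a).$$

Boxes of equal parity are disjoint, and their eigenvalues are independent.

The functions $\chi_i=\cos[\pi(x-x_i)/2b]$ on $I_i$ satisfy $\sum\chi_i^2=1$ and $\sum\chi_i'^2\le3a^{-2}$. For the quadratic form $\mathcal Q(v)=\int(\eta v^2-v_x^2)$, the standard localization identity reads $\mathcal Q(v)=\sum\mathcal Q(\chi_iv)+\int v^2\sum\chi_i'^2$. Therefore

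$$\mathcal Q(v)\le\int\Lambda v^2,\qquad \Lambda(x)=\max_{I_i\ni x}E_i+3a^{-2}.\tag{B3}$$

In particular, for any arc $J$,

$$\max_{I_i\subset J}E_i\le E(J)\le\max_{I_i\cap J\ne\emptyset}E_i+3a^{-2}.\tag{B4}$$

At most four boxes cross the ends of $J$. By Eq. (B1), their marks tend to $-\infty$ in probability. Fact (ii) now shows that, if $|J|/\xi\to l$,

$$\mathbb P\big[\max_{x_i\in J}y_i\le y\big]\to\exp(-le^{-y}).\tag{B5}$$

The maxima over disjoint arcs are asymptotically independent. These are the laws of the corresponding maxima of the Poisson process in Eq. (6).

Fix an observation point $x_*$, a ratio $s\in(0,1]$, a radius $R\ge1$ and a tolerance $\theta\in(0,1/4)$. Put $r_i=d(x_*,x_i)/\xi$ and $\mathcal X=[h(sT,x_*)-asT]/w$. We show that, outside a negligible event,

$$\mathcal X\le\max\Big\{-2\theta sa^{3/2},\ \max_i[sy_i-(1-2\theta)r_i]\Big\}+2\theta,\tag{B6}$$

$$\mathcal X\ge\max_{r_i\le R}\big[s\min(y_i,4\sqrt a)-r_i\big]-\theta.\tag{B7}$$

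### 3. Upper bound

Call a point *ordinary* if every box containing it has $E_i\le\theta a/2$. By Eq. (B1), a given box violates this condition with probability tending to zero. Apply Hoeffding's inequality to even and odd boxes separately, and sum over arc lengths. Outside a negligible event, every arc starting at $x_*$ and longer than $\theta\xi$ has an ordinary fraction of at least $1-\theta$.

Let $\Phi(x)$ be $(1-\theta)\sqrt a$ times the least ordinary length of an arc from $x_*$ to $x$. Since $w=\sqrt a\,\xi$,

$$\Phi(x)\ge(1-2\theta)\sqrt a\,d(x_*,x)-\theta w.$$

We use an exponential weight of Agmon type. For $0\le\tau\le sT$, set

$$f(\tau,x)=\frac{\tau}{sT}\Phi(x)+\frac{d(x_*,x)}a,\qquad v=e^{-f}u.$$

Equation (B3) gives

$$\frac12\frac{d}{d\tau}\|v\|_2^2=\mathcal Q(v)+\int(f_x^2-f_\tau)v^2\le\sup_x(\Lambda+f_x^2-f_\tau)\,\|v\|_2^2.$$

At ordinary points, the bracket is at most $\theta a+[(1-\theta)\sqrt a+1/a]^2$, which is below $(1-\theta/2)a$ for large $a$. At the other points $\Phi'=0$ almost everywhere, and the bracket is at most $\Lambda+a^{-2}-\Phi/(sT)$.

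Initially $\|v\|_2^2\le a$. At the final time, Eq. (B2) on a unit interval around $x_*$ gives $\ln\|v\|_2\ge h(sT,x_*)-C(Q+\sqrt a)$. Integrating in $\tau$ proves Eq. (B6), because the errors $T/a^2$, $b\sqrt a$ and $Q$ are all $o(w)$.

### 4. Lower bound

Normalize the positive Dirichlet eigenfunction on $I_i$ to have maximum $1$. It lies below $u(0)=1$. By comparison, $h(\tau,\cdot)\ge E_i\tau$ at its maximum point.

Let $\chi(x)=\cos^2(\pi x/2)$ on $[-1,1]$, and let $\tilde h$ and $\tilde B$ denote convolutions with $\chi$. Equation (B2) gives $\tilde h(\tau,x_i)\ge E_i\tau-CQb$.

Along a path $x(\tau)$ of constant velocity $v$, integration by parts and completion of the square give

$$\frac{d}{d\tau}\tilde h(\tau,x(\tau))=\int\big[h_x^2\chi+h_x(v\chi-\chi')\big]+\tilde B'(x(\tau))\ge-\frac{v^2+\pi^2}{4}+\tilde B'(x(\tau)).$$

Here $\chi$ is centered at $x(\tau)$, and we used $\int\chi=1$ and $\int\chi'^2/\chi=\pi^2$.

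Travel from $x_i$ to $x_*$ at speed $2\sqrt a$, arriving at time $sT$. For $r_i\le R$, the journey lasts $\tau_i=r_i\xi/(2\sqrt a)\ll sT$. The noise term integrates to an increment of $\tilde B$ divided by $v$. Outside a negligible event, all these increments are at most $T^{3/4}$. Hence

$$h(sT,x_*)\ge sT\min(E_i,a+1)-(2a+4)\tau_i-CQb-T^{3/4}.$$

Since $(2a+4)\tau_i=r_iw(1+2/a)$, this proves Eq. (B7).

### 5. Convergence

For $y\ge0$, fact (i) and Eq. (B1) give $\mathbb P(y_i>y)\le C(b/\xi)e^{-y/2}$. Summing over boxes, for any $R\ge0$ and $y\ge-R/2$,

$$\mathbb P\big[\max_{r_i\ge R}(sy_i-r_i/2)>y\big]\le Ce^{-y/2-R/4}.\tag{B8}$$

Thus boxes with $r_i>R$ do not affect the limit as $R\to\infty$.

Around the finitely many observation points, divide the remaining region into arcs of length at most $\theta\xi$. On each arc, $r_i$ is constant to within $\theta$. Apply Eqs. (B5) to (B7), then let $\theta\to0$, and finally $R\to\infty$. This gives joint convergence in distribution to $\mathcal M$. Points at distance much larger than $\xi$ involve disjoint arcs and are asymptotically independent.

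For the moments, Eqs. (B6) and (B8) give an exponential upper tail outside a negligible event. For the lower tail, take an arc $J$ centered at $x_*$ of length $\min(\ell,1)\xi/2$. Let $E=a-y/(4\sqrt a)$, with $0\le y\le a^{3/2}$. Fact (i) gives $|J|/m(E)\ge e^{y/2}/C$.

Cut $J$ into arcs of length $m(E)$. By (ii), each has eigenvalue above $E$ with probability at least $1/2$, independently. Equations (B4) and (B7) then give

$$\mathbb P(\mathcal X<-y-3)\le2\exp(-e^{y/2}/C)+O(T^{-n})\qquad\text{for every }n.$$

At $y=a^{3/2}$ this is negligible, because $e^{y/2}\ge T^{1/6}$. On negligible events, use Eq. (B2) and the Cauchy-Schwarz inequality. All moments of $\mathcal X$ are therefore bounded, and hence converge.

It remains to return to the oscillators. The assumptions imply $\ln T\le C\ln\mathcal L\le C\delta^{-c}$, so $\sqrt a\le C\delta^{-c/3}$. The error in Eq. (4), divided by $w$, is then $O(\delta^{2c/3})$. The exceptional event of Theorem 1 contributes $O(\delta^{-3n}e^{-\delta^{-c}})$ to the $n$th moment of the rescaled phase. This proves Theorem 2. ∎

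## Appendix C: Real-space phase correlations

At fixed time, $\mathcal M$ is a moving-maximum process, whose distribution on the line was studied by de Haan and Pereira [22]. The Poisson avoidance formula gives Eq. (8). It also gives

$$\mathbb P[\mathcal M(1,0)\le y+v/2,\ \mathcal M(1,r)\le y-v/2]=\exp[-e^{-y}I_r(v)],$$

where $I_r(v)=\int\max\{e^{-v/2-d(x,0)},e^{v/2-d(x,r)}\}\,dx$.

For $|v|\ge r$, one exponential dominates everywhere, and $I_r(v)=I_0(v)=2(1-e^{-\ell/2})e^{|v|/2}$. For $|v|<r\le\ell/2$, the integrand has maxima $e^{\pm v/2}$ and minima $e^{-r/2}$ and $e^{(r-\ell)/2}$. Integrating its four monotone pieces gives

$$I_r(v)=4\cosh(v/2)-2e^{-r/2}-2e^{(r-\ell)/2}.$$

We use Hoeffding's covariance identity, as is customary for bivariate extremes. Together with Frullani's integral, it yields

$$\mathcal G_\ell(r)=2\iint\big(e^{-e^{-y}I_0}-e^{-e^{-y}I_r}\big)\,dy\,dv=2\int_{-r}^r\ln\frac{I_r(v)}{I_0(v)}\,dv.$$

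This is Eq. (9).

For $\ell=\infty$, put $p=e^{-r/2}=2\sin\vartheta$. The integrand vanishes at $v=\pm r$. Differentiating and substituting $\chi=e^{v/2}$, we find

$$\mathcal G_\infty'(r)=2p\int_p^{1/p}\frac{d\chi}{\chi^2-p\chi+1}=12\tan\vartheta\,\Big(\frac\pi6-\vartheta\Big).$$

Since $d\vartheta/dr=-\frac12\tan\vartheta$ and $\mathcal G_\infty(0)=0$, it follows that $\mathcal G_\infty=12(\pi/6-\vartheta)^2$. The Gumbel variance is $\pi^2/6$, so $\mathcal C=\pi^2/6-\mathcal G_\infty/2$, which is Eq. (10). The third derivative of $\mathcal C$ jumps by $4$ at the origin, and this gives the Fourier tail $4/q^4$.

Equation (11) follows from $W^2=(2L)^{-1}\sum_nG(n,t)$ and dominated convergence. For $\ell=\infty$, we also use the independence of distant sites. As $\ell\to0$, expansion of Eq. (9) gives $\mathcal G_\ell(r)\simeq r^2-4r^3/(3\ell)$, and hence $\mathcal W^2\simeq\ell^2/48$.

For $\ell=\infty$, the same independence shows that the spatial mean of $H$ has variance $o(w^2)$. By Eqs. (4) and (B2), the profile at a bounded rescaled time is also $o(w)$. This justifies the remark after Eq. (8).

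## Appendix D: Stability of the SL and vdP rings

For Eq. (1), linearize in relative amplitude and phase in the rotating frame. The resulting matrix is

$$\begin{pmatrix}-2\mu-K\kappa&K\kappa\\-K\kappa&-K\kappa\end{pmatrix}.$$

Its trace is negative and its determinant is $2K\kappa(\mu+K\kappa)$, so (H1) holds. Equation (13) gives $\sigma=1$, $\nu=K$ and $\lambda=-2K$.

For Eq. (14), divide $x_j$ by $\sqrt\mu$. The cycle and its period then depend smoothly on $\mu$ near zero. First-order averaging, with $x_j/\sqrt\mu=2\operatorname{Re}(A_je^{it})$, gives

$$\dot A_j=\tfrac\mu2\big[(1-|A_j|^2)A_j+(1-i)\Delta A_j\big].$$

The monodromy matrix in (H1) is therefore

$$\Pi=I+\pi\mu\begin{pmatrix}-2-\kappa&-\kappa\\ \kappa&-\kappa\end{pmatrix}+O(\mu^2),$$

smoothly in $\kappa\in[0,4]$. For small $\mu$, we have $0<\det\Pi<1$ and $\det(I+\Pi)>0$. The smooth function $\mu^{-2}\det(I-\Pi)$ vanishes at $\kappa=0$, by time-translation invariance. It thus equals $2\pi^2\kappa[1+\kappa+O(\mu)]$, which is positive for $\kappa>0$. These inequalities place both multipliers inside the unit disk for $\kappa>0$. At $\kappa=0$ the multipliers are $1$ and $\det\Pi$. This proves (H1).

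Finally, up to $O(\mu)$,

$$U=2(\cos\phi,-\sin\phi),\qquad Z=-\tfrac12(\sin\phi,\cos\phi),\qquad \partial_\omega F=(0,-4\cos\phi).$$

With $D=\mu\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$, Eq. (13) gives the coefficients stated in Sec. III, and (H2) follows. This completes the proof of Theorem 3. ∎
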